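\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cs}[1]{{\rm cs}(#1)}
\newcommand{\vcs}[1]{{\rm vcs}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\oh}[2]{{\bf O}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\fit}[1]{{\bf F}(#1)}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Groups with one vanishing class size]{The classification of finite groups with one vanishing class size}
\author{Claude}
\date{Autonomous unpublished manuscript}

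\begin{abstract}
An element of a finite group is \emph{vanishing} if it is a zero of some irreducible character. We give necessary and sufficient conditions for all vanishing conjugacy classes of an arbitrary finite group to have the same size. There are three families of such groups. Of the two further configurations whose existence was left open by Bianchi, Camina, Lewis and Pacifici, neither occurs, although one of them was expected to. In the family that is neither nilpotent nor Frobenius modulo the center, we determine the central quotient of the relevant Sylow subgroup and the form of the class size, and we construct groups that are not nilpotent-by-abelian. We also show that every finite $p$-group is a section of a group with one vanishing class size.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, unless they are said to be free. Write $\cs G$ for the set of conjugacy class sizes of a group $G$. By theorems of N. It\^o \cite{ito} and K. Ishikawa \cite{ish}, if $\cs G=\{1,s\}$ with $s>1$, then $G$ is the direct product of an abelian group and a $p$-group of class at most $3$. An element $g\in G$ is \emph{vanishing} if $\chi(g)=0$ for some $\chi\in\irr G$, and $\vcs G$ denotes the set of class sizes of the vanishing elements. We are concerned with the counterpart of It\^o's problem for this smaller set: which groups satisfy $\vcs G=\{s\}$?

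The case where $s$ is prime was settled in \cite{BLP}. M. Bianchi, R.D. Camina, M.L. Lewis and E. Pacifici \cite{BCLP} then treated the cases where $s$ is a prime power or square-free, where $G$ is supersolvable, and where $|G:\fit G|$ is odd. Later N. Ahanjideh \cite{Ah} proved that a group with one vanishing class size is solvable, and N. Ahanjideh and S.M. Robati \cite{AR} proved that all of its elements outside $\fit G$ are vanishing. The latter property, conjectured for all solvable groups in \cite{INW}, has now been established in general by Q. Yan and J. Zhang \cite{YZ} and by D. Rossi \cite{Ro}.

By \cite[Remark~6.2]{BCLP}, these results make the list of possible structures in \cite{BCLP} valid for every group with one vanishing class size. That list, however, contains two cases which are only partly understood. In the first \cite[Theorem~5.1(b)]{BCLP}, $G$ has a nilpotent normal $p$-complement $N$ and a nonabelian Sylow $p$-subgroup. Examples with $N$ nonabelian were thought likely to exist, and the converse was obtained under the additional assumption that $N$ has no vanishing elements. In the second \cite[Theorem~5.1(c)]{BCLP}, $G$ has Fitting height $3$, and no example was known. Our main result settles both cases.

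\begin{ThmA}
Let $G$ be a group and $s>1$ an integer. Then $\vcs G=\{s\}$ if and only if one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $G=P\times A$, where $A$ is abelian and $P$ is a $p$-group with $\cs P=\{1,s\}$.
\item $G/\zent G$ is a Frobenius group with cyclic complement and with kernel $\fit G/\zent G$ of order $s$, and no element of $\fit G$ is vanishing in $G$.
\item $G=(N\rtimes P)\times A$, where $P$ is a nonabelian $p$-group and $N$, $A$ are abelian $p'$-groups. Setting $|P:\zent P|=p^n$, we have
\[
s=p^{\,n-1}\,k^{\,p^{n-1}}
\]
for an integer $k>1$, and
\begin{enumerate}[\upshape(i)]
\item $\cent Px=\langle x\rangle\zent P$ for all $x\in P\setminus\zent P$;
\item $\cent NP=1$, $[N,\zent P]=1$, and $|N:\cent Nx|=k^{p^{n-1}}$ for all $x\in P\setminus\zent P$;
\item no element of $N$ is vanishing in $G$.
\end{enumerate}
\end{enumerate}
In case {\rm(c)}, $P/\zent P$ is elementary abelian or extraspecial of order $p^3$ and exponent $p$. Moreover, $|N|=k^{(p^n-1)/(p-1)}$, and $k_r\equiv1\pmod p$ for every prime $r$, where $k_r$ is the $r$-part of $k$.
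\end{ThmA}

Thus the Fitting height is at most $2$, the nonvanishing elements form a subgroup, and the normal $p$-complement in (c) is always abelian. Families (a) and (b) come from \cite{BCLP}; what is new is that the remaining groups are exactly those in (c). Our second theorem shows that the description in (c) is sharp, and gives an arithmetical test for (iii). In a ``sum of prime divisors'', repetitions are always allowed.

\begin{ThmB}
Let $P$ be a nonabelian $p$-group satisfying {\rm(i)}, with $|P:\zent P|=p^n$, and let $k>1$ be an integer with $k_r\equiv 1\pmod p$ for all primes $r$. Then $P$ acts on some abelian $p'$-group $N$ so that {\rm(ii)} holds. For any such action, set $G=N\rtimes P$.
\begin{enumerate}[\upshape(1)]
\item If $p^n$ is not a sum of prime divisors of $k$ (for instance, if $k$ is a prime power), then $\vcs G=\{p^{n-1}k^{p^{n-1}}\}$.
\item If $p=2$, or more generally if $P/\zent P$ is abelian and every prime divisor of $k$ is a primitive root modulo $p$, then the condition in {\rm(1)} is also necessary for $|\vcs G|=1$.
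\end{enumerate}
\end{ThmB}

In particular, for $p=2$ the description of family (c) involves no characters at all. Both possibilities for $P/\zent P$ occur (Example~\ref{exP}), and the extraspecial one gives groups with one vanishing class size that are not nilpotent-by-abelian. We also show that, for square-free $s$, the condition on vanishing elements can be deleted from \cite[Theorem~A]{BCLP} (Corollary~\ref{squarefree}).

The groups in (a) and (c) have derived length at most $3$. One might hope for a similar bound in (b), in analogy with Ishikawa's theorem. The opposite is true.

\begin{ThmC}
For every $p$-group $Q$ there is a Frobenius group $G$, whose kernel $U$ is a $p$-group, such that $\vcs G=\{|U|\}$ and $Q$ is a quotient of a subgroup of $U$. In particular, groups with one vanishing class size have unbounded derived length.
\end{ThmC}

The groups used for Theorem~C are the skew polynomial groups of I.M. Isaacs \cite{Is89}, studied further by J.M. Riedl \cite{Ri}. Nonabelian normal Sylow subgroups without vanishing elements already appear in \cite[Theorem~5.1]{INW}.

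The first steps in the proof of Theorem~A follow \cite{BCLP}, and in particular we adopt its use of a theorem of Isaacs \cite{Is70}. The main new step is Proposition~\ref{Nabelian}, in which a nonabelian $N$ is shown to contain a whole coset of vanishing elements, too small to hold the classes that it would have to contain. From \cite{Ah} and \cite{AR} we use only the statements quoted above. Their full texts were not available to us, and we claim no priority for intermediate steps that may also occur there. Results of \cite{BCLP} are numbered as in the arXiv version.

\section{Preliminary results and notation}

We write $\pi(m)$ for the set of prime divisors of $m$, and $m_p$, $m_{p'}$ for its $p$-part and $p'$-part. By Burnside's theorem, every nonabelian group has vanishing elements. Multiplication by a central element does not affect whether an element is vanishing. If $K\unlhd G$ and $gK$ is vanishing in $G/K$, then $g$ is vanishing in $G$. Clifford's theorem gives the following test.

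\begin{lemma}\label{clifford}
Let $a\in K\unlhd G$. Then $a$ is vanishing in $G$ if and only if $\sum_{g\in G}\theta(a^g)=0$ for some $\theta\in\irr K$. In particular, if $a$ is vanishing in $K$ and $a^G=a^K$, then $a$ is vanishing in $G$.
\end{lemma}

We use the standard facts on the action of a $p$-group $X$ on a solvable $p'$-group $N$ (see \cite[Chapter~8]{KS} and \cite[Chapter~13]{IsCT}). Fixed points in an $X$-invariant quotient lift to fixed points in $N$. Elements of $\cent NX$ that are conjugate in $N$ are conjugate in $\cent NX$. If $N$ is abelian, then $N=\cent NX\times[N,X]$. If $X\neq1$ is elementary abelian, then $N$ is generated by the subgroups $\cent NM$, with $M$ maximal in $X$; it is their direct product when $N$ is abelian and $\cent NX=1$.

Next we state the results that we take from the literature.

\begin{theorem}[\cite{Ah}, \cite{AR}; see also \cite{YZ,Ro}]\label{outside}
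If $|\vcs G|=1$, then $G$ is solvable and every element of $G\setminus\fit G$ is vanishing.
\end{theorem}

\begin{theorem}[{\cite[Theorem~B]{INW}}]\label{inw}
Every noncentral element of a nilpotent group is vanishing.
\end{theorem}

\begin{theorem}[\cite{Is70}]\label{isaacs}
Let $K$ be a proper normal subgroup of a nonabelian group $G$, and suppose that the classes of $G$ outside $K$ all have the same size. Then either every nontrivial element of $G/K$ has prime order, or $G/K$ is cyclic and $G$ has an abelian Hall $\pi(|G:K|)$-subgroup.
\end{theorem}

\begin{theorem}[\cite{CDLS}]\label{cheng}
A solvable group whose nontrivial elements all have prime order is either a $p$-group of exponent $p$, or a Frobenius group whose kernel is a $p$-group and whose complement has prime order $q$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.3]{BCLP}}]\label{bclp}
Suppose that $\vcs G=\{s\}$ and that $G$ has a nilpotent Hall $\pi(s)$-subgroup $N$. Then $N\unlhd G$, $N$ has an abelian complement $H$, and one of the following holds.
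\begin{enumerate}[\upshape(a)]
\item $s$ is a prime power, $G=N\times H$ and $\cs N=\{1,s\}$.
\item $G/\zent G$ is a Frobenius group with kernel $N\zent G/\zent G$ of order $s$ and complement $H\zent G/\zent G$, and no element of $N$ is vanishing in $G$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{LL}]\label{lamleung}
If a sum of $w\geq1$ complex $e$-th roots of unity is zero, then $w$ is a sum of prime divisors of $e$.
\end{theorem}

The following lemma is a consequence of the fixed point formula of Brauer and Wielandt \cite{Wi}. We include the short argument.

\begin{lemma}\label{wielandt}
Let $X$ be a group of order $p^n>1$ and exponent $p$ acting on a solvable $p'$-group $N$. Assume that $|N:\cent Nx|=m>1$ for all $1\neq x\in X$.
\begin{enumerate}[\upshape(a)]
\item If $S<T\leq X$, then $\cent NT<\cent NS$.
\item If $M$ is a maximal subgroup of $X$ and $k=|\cent NM:\cent NX|$, then $m=k^{p^{n-1}}$ and $|N:\cent NX|=k^{(p^n-1)/(p-1)}$.
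\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be an $\F_rX$-module, $r\neq p$, with Brauer character $\varphi$. For $T\leq X$ we have
\[
|T|\dim (V/\cent VT)=\sum_{1\neq t\in T}(\varphi(1)-\varphi(t)).
\]
The right-hand side is the sum of the corresponding expressions for the subgroups $C\leq T$ of order $p$. Applying this to the factors of an $X$-invariant normal series of $N$ with elementary abelian factors, we obtain
\[
|N:\cent NT|^{|T|}=\prod_C|N:\cent NC|^p=m^{p(|T|-1)/(p-1)}.
\]
So $|N:\cent NT|=\gamma^{1-1/|T|}$, where $\gamma=m^{p/(p-1)}>1$, and (a) follows. Also $k=\gamma^{(p-1)/p^n}$, which gives (b).
\end{proof}

The next lemma is probably known.

\begin{lemma}\label{pgroup}
Let $P$ be a nonabelian $p$-group with $\cent Px=\langle x\rangle\zent P$ for all $x\in P\setminus\zent P$. Then $X=P/\zent P$ is noncyclic of exponent $p$, and either $X$ is abelian or $|X|=p^3$.
\end{lemma}

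\begin{proof}
Put $Z=\zent P$. As $P$ is nonabelian, $X$ is not cyclic. If $x^p\notin Z$, then $x\in\cent P{x^p}=\langle x^p\rangle Z$, which is absurd. So $X$ has exponent $p$, and $|\cent Px:Z|=p$ for $x\notin Z$.

Suppose that $y=[a,b]\notin Z$ for some $a,b\in P$. The second center $Z_2$ of $P$ centralizes $P'$, so $Z<Z_2\leq\cent Py$, and therefore $Z_2=\cent Py$. Then $y\in Z_2$, whence $P'\leq\cent Py$ and $|X'|=p$. It follows that the preimage $D$ in $P$ of $\cent X{aZ}\cap\cent X{bZ}$ has index at most $p^2$. Since $[D,\langle a,b\rangle]\leq Z$, the three subgroups lemma gives $D\leq\cent Py$. Hence $|X|\leq p^3$, with equality because $X$ is nonabelian.
\end{proof}

\section{When the vanishing class size is not coprime to $|G:\fit G|$}

In this section we prove Theorem~A. If $s$ is coprime to $|G:\fit G|$, then Theorem~\ref{bclp} applies. In the three propositions below we therefore assume that
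\[
\vcs G=\{s\},\qquad F=\fit G,\qquad \gcd(s,|G:F|)>1 .
\]
By Theorem~\ref{outside}, $G$ is solvable and every element of $G\setminus F$ has class size $s$. We first exclude the groups of \cite[Theorem~5.1(c)]{BCLP}.

\begin{proposition}\label{height}
$G/F$ is a $p$-group of exponent $p$, for some prime $p$ dividing $s$.
\end{proposition}

\begin{proof}
If $G$ had an abelian Hall $\pi(|G:F|)$-subgroup $H$, the class size $s$ of an element of $H\setminus F$ would be coprime to $|G:F|$. So by Theorem~\ref{isaacs} all nontrivial elements of $G/F$ have prime order. By Theorem~\ref{cheng}, it is enough to show that $G/F$ is not a Frobenius group whose kernel $K/F$ is a $p$-group of prime index $q$.

Suppose that it is. Choose a $p$-element $x\in K\setminus F$ and a $q$-element $y\in G\setminus K$. Then $\cent Gx\leq K$, so $q$ divides $s$. Also $\cent Gy\leq F\langle y\rangle$, so $D=\cent{\oh pG}y$ is a Sylow $p$-subgroup of $\cent Gy$.

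Let $d\in D$. Then $d$ centralizes the Sylow $q$-subgroup $\oh qG\langle y\rangle$ of $G$. Thus $q$ does not divide $|d^G|$, and $d$ is nonvanishing in $G$. Put $L=\oh{p'}F$ and $\overline G=G/L$, so that $\overline d$ is nonvanishing in $\overline G$. As $\overline G=\overline K\langle\overline y\rangle$ and $\overline y$ centralizes $\overline d$, Lemma~\ref{clifford} shows that $\overline d$ is nonvanishing in the $p$-group $\overline K$. By Theorem~\ref{inw}, $[d,K]\leq L\cap\oh pG=1$.

Hence $D\langle x\rangle$ is a $p$-subgroup of $\cent Gx$, and it contains $D$ properly because $x\notin F$. So $|\cent Gx|_p>|\cent Gy|_p$, although $x$ and $y$ both have class size $s$. This contradiction completes the proof.
\end{proof}

We can now write $G=N\rtimes P$, where $N=\oh{p'}F$ is nilpotent and $P$ is a Sylow $p$-subgroup. Put $m=s_{p'}$. The next statement is essentially contained in \cite[Theorem~5.1(b)]{BCLP}, except for its description of $\cent Px$.

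\begin{proposition}\label{centralizers}
We have $m>1$ and $\zent P=\cent PN=\oh pG<P$. If $x\in P\setminus\zent P$, then $\cent Nx$ is abelian of index $m$ in $N$, $|P:\cent Px|=s_p$, and $\cent Px=\langle x\rangle\zent P$.
\end{proposition}

\begin{proof}
Clearly $\cent PN=\oh pG=P\cap F<P$, and $\cent Gx=\cent Nx\cent Px$ for all $x\in P$. If $x\in P\setminus\cent PN$, then $x$ has class size $s$, so $|N:\cent Nx|=m>1$ and $|P:\cent Px|=s_p$.

The elements of $\cent PN$ have $p$-power class size. They are therefore nonvanishing in $G$, hence in $G/N\cong P$, and they lie in $\zent P$ by Theorem~\ref{inw}. The elements of $\zent P$ have class size prime to $p$, so they lie in $F$. Thus $\zent P=\cent PN$, and $P/\zent P\cong G/F$ is a group of exponent $p$ acting on $N$.

Let $x\in P\setminus\zent P$ and $a\in\cent Nx$. Since $xa\notin F$, the subgroup $\cent G{xa}=\cent Gx\cap\cent Ga$ has the same order as $\cent Gx$. So $a$ is central in $\cent Gx$. This shows that $\cent Nx$ is abelian and equal to $\cent N{\cent Px}$. By Lemma~\ref{wielandt}(a), $\cent Px=\langle x\rangle\zent P$.
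\end{proof}

\begin{proposition}\label{Nabelian}
$N$ is abelian.
\end{proposition}

\begin{proof}
Let $X=P/\zent P$. Suppose first that $|X|>p^3$. By Lemma~\ref{pgroup}, $X$ is elementary abelian, so $N$ is generated by the subgroups $\cent NM$ with $M$ maximal in $X$. Any two maximal subgroups contain a common element $x\neq1$, and then both of their centralizers lie in the abelian group $\cent Nx$. Hence $N$ is abelian.

From now on let $|X|\leq p^3$, and suppose that $N$ is nonabelian. Then $\overline N=N/[N,N,N]$ has class exactly $2$. Let $Y$ be the preimage of $\zent{\overline N}$ in $N$, and put $V=N/Y$. Note that $N'\leq Y\unlhd G$.

\smallskip
\emph{Step 1: some coset of $Y$ in $N$ consists of vanishing elements of $G$.}

Choose an elementary abelian subgroup $E\leq X$ of order $p^2$. The nontrivial $p'$-group $\irr{\overline N'}$ is generated by the fixed points of the nontrivial elements of $E$. So some $1\neq x\in E$ fixes a nonprincipal $\lambda\in\irr{\overline N'}$. The rule
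\[
\beta(bY,cY)=\lambda([\overline b,\overline c])
\]
defines a nontrivial, alternating, $x$-invariant bimultiplicative form on $V$. Its radical $R$ is a proper $x$-invariant subgroup of $V$.

For $1\neq e\in E$, the subgroup $\cent Ve$ is $x$-invariant. It is the image of the abelian group $\cent Ne$, so it is totally isotropic for $\beta$. Since $\beta$ is $x$-invariant, $\cent Vx$ is also orthogonal to $[V,x]$, and therefore $\cent Vx\leq R$. Consequently $x$ has no nontrivial fixed point on any $x$-invariant section of $V/R$. Every nontrivial such section thus has order at least $p+1$.

The subgroups $\cent Ve$ generate $V$, so for some $1\ne e\in E$ the $x$-invariant subgroup $W=\cent VeR$ contains $R$ properly. As $W$ is totally isotropic, $W\neq V$. It follows that
\[
|V:R|=|V:W|\,|W:R|\geq(p+1)^2 .
\]
On the other hand, $R$ has at most $|X:\langle x\rangle|\leq p^2$ conjugates under $X$. These cannot cover $V$, so there is $a\in N$ such that $aY$ lies in no conjugate of $R$.

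Let $\theta\in\irr{\overline N}$ lie over $\lambda$, and view it as a character of $N$. If $b\in N$ and $bY\notin R$, choose $c\in N$ with $\beta(bY,cY)\neq1$. Then $\theta(b)=\theta(b^c)=\beta(bY,cY)\theta(b)$, so $\theta(b)=0$. Hence $\theta(b^g)=0$ for all $b\in aY$ and $g\in G$. By Lemma~\ref{clifford}, every element of $aY$ is vanishing in $G$.

\smallskip
\emph{Step 2: the contradiction.}

Every $b\in aY$ has class size $s$ in $G$, and hence class size $m$ in the normal Hall subgroup $N$. Also $|\cent Ga|_p=|P|/s_p=p|\zent P|$. The coset $aY$ is a union of classes of $N$, because $N'\leq Y$. So, after replacing $a$ by an $N$-conjugate, we may assume that $a$ commutes with some $y\in P\setminus\zent P$.

Put $C=\cent Ny$, an abelian subgroup of index $m$ in $N$. The set $a(C\cap Y)$ is contained in $C\cap aY$. By coprime action, distinct elements of $C$ are not conjugate in $N$. Thus $aY$ contains at least $|C\cap Y|$ classes of $N$, each of size $m$, and
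\[
|Y|\geq|C\cap Y|\,|N:C| .
\]
This says that $|CY|\geq|N|$. So $\overline N=\overline C\,\zent{\overline N}$ is abelian, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Assume $\vcs G=\{s\}$, and put $F=\fit G$. If $s$ is coprime to $|G:F|$, then $F$ contains a Hall $\pi(s)$-subgroup $N$ of $G$, and Theorem~\ref{bclp} applies. Its first case gives (a). In its second case the Frobenius complement is abelian, hence cyclic, and the Frobenius kernel is the Fitting subgroup of $G/\zent G$. So $F=N\zent G$, this subgroup has no vanishing elements, and (b) holds.

Otherwise, Propositions~\ref{height}--\ref{Nabelian} give $G=N_0\rtimes P$ with $N_0$ abelian. Put $A=\cent{N_0}P$ and $N=[N_0,P]$. Then $G=(N\rtimes P)\times A$ and $\cent NP=1$. Conditions (i) and (ii), and the formulas for $s$ and $|N|$, follow from Proposition~\ref{centralizers} and Lemma~\ref{wielandt}(b). The elements of $N$ have $p$-power class size, whereas $s_{p'}>1$. This gives (iii).

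In any group as in (c), the structure of $X=P/\zent P$ is given by Lemma~\ref{pgroup}, and $|N|$ by Lemma~\ref{wielandt}(b). For $M$ maximal in $X$, the group $X/M$ of order $p$ acts without nontrivial fixed points on $\cent NM$, which has order $k$. Hence $k_r\equiv1\pmod p$ for all $r$.

Conversely, let $G$ be as in (a), (b) or (c). As $G$ is nonabelian, $\vcs G$ is not empty. Let $g$ be a vanishing element; we show that $|g^G|=s$. In case (a) this is clear, since $g$ is noncentral.

In case (b), $g\notin F$, so $g\zent G$ is a nontrivial element of a Frobenius complement $B/\zent G$. Then $\cent Gg\leq B$, and $B$ is abelian because $B/\zent G$ is cyclic. Hence $|g^G|=|G:B|=s$.

In case (c), $\zent P\times A$ is central, so $g\notin N\times\zent P\times A$ by (iii). After conjugation we may assume that the $p$-part of $g$ is an element $x\in P\setminus\zent P$. The group
\[
\cent Gx=\cent Nx\times\langle x\rangle\zent P\times A
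\]
is abelian and contains $g$, so it equals $\cent Gg$. By (ii) and Lemma~\ref{pgroup}, its index is $p^{n-1}k^{p^{n-1}}$.
\end{proof}

\section{When the Fitting subgroup is abelian}

We now examine the conditions on vanishing elements in Theorem~A when $\fit G$ is abelian, as it always is in case (c). We begin with two lemmas that go in opposite directions.

\begin{lemma}\label{nozeros}
Let $K$ be an abelian normal subgroup of $G$, and put $e=|K:K\cap\zent G|$. If $|G:K|$ is not a sum of prime divisors of $e$, then no element of $K$ is vanishing in $G$.
\end{lemma}

\begin{proof}
Let $a\in K$ and $\theta\in\irr K$. For $g\in G$ we have $\theta(a^g)=\theta(a)\theta([a,g])$ and $[a,g]^e=[a^e,g]=1$. So $\sum_{g\in G}\theta(a^g)$ is $|K|\theta(a)$ times a sum of $|G:K|$ roots of unity of order dividing $e$. Now apply Theorem~\ref{lamleung} and Lemma~\ref{clifford}.
\end{proof}

\begin{lemma}\label{zeros}
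Let $X$ be a group and $\pi$ a finite set of primes not dividing $|X|$. Let $I=\bigoplus_{r\in\pi}I_r$, where $I_r$ is the augmentation ideal of $\F_rX$. If $|X|$ is a sum of members of $\pi$, then $I$ contains a vanishing element of $I\rtimes X$.
\end{lemma}

\begin{proof}
Partition $X$ into blocks whose sizes lie in $\pi$. For $r\in\pi$, choose $f_r\colon X\to\F_r$ that is bijective on each block of size $r$ and zero on the other blocks, and extend it linearly to $\F_rX$. Let $\zeta_r$ be a primitive complex $r$-th root of unity, and define $\theta\in\irr I$ by $\theta((v_r))=\prod_r\zeta_r^{f_r(v_r)}$. Put $a=(a_r)$, where $a_r=1-|X|^{-1}\sum_{t\in X}t\in I_r$.

For $x\in X$ we have $\theta(a^x)=\varepsilon\prod_r\zeta_r^{f_r(x)}$, where $\varepsilon$ does not depend on $x$. These values add up to zero on every block, so $a$ is vanishing by Lemma~\ref{clifford}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
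By Lemma~\ref{pgroup}, $X=P/\zent P$ has exponent $p$. To construct $N$ we may assume that $k$ is a prime power, since the general case follows by taking direct products. As $k\equiv1\pmod p$, the field $\F_k$ is a splitting field for $X$, and we identify $\irr X$ with the set of Brauer characters of the irreducible $\F_kX$-modules.

If $\psi\in\irr X$ is nonprincipal, its value on a nontrivial central element of $X/\ker\psi$ is $\psi(1)$ times a primitive $p$-th root of unity. So $\psi$ has exactly $p-1$ Galois conjugates. Choose one $\psi$ in each nonprincipal Galois orbit, take $\psi(1)$ copies of the corresponding module, and let $N$ be the direct sum of all these modules. Then $\cent NX$ is trivial.

Let $1\neq x\in X$. Its fixed space in the regular module has codimension $p^n-p^{n-1}$, and Galois conjugate characters give fixed spaces of equal dimension. Hence $\cent Nx$ has codimension $p^{n-1}$ in $N$, and (ii) holds.

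Now let $N$ be any abelian $p'$-group satisfying (ii). By Lemma~\ref{wielandt}(b), $\pi(|N|)=\pi(k)$. Part (1) follows from Lemma~\ref{nozeros}, applied to $K=N\times\zent P$, and Theorem~A.

For (2), note that the case $p=2$ is covered by the more general hypothesis, since a group of exponent $2$ is abelian. Let $r\in\pi(k)$. The $p$-th cyclotomic polynomial is irreducible over $\F_r$. So for each maximal subgroup $M$ of $X$ there is exactly one irreducible $\F_rX$-module with kernel $M$, and $I_r$ is the direct sum of these modules, each taken once.

By Lemma~\ref{wielandt}(b), $N$ is the direct product of the subgroups $\cent NM$, each of order $k$. For every $r\in\pi(k)$, the group $\cent NM$ has an irreducible $\F_rX$-module as a quotient, and its kernel is $M$ because $\cent NX=1$. Hence $I\rtimes X$, with $I=\bigoplus_{r\in\pi(k)}I_r$, is a quotient of $G$, and $N$ maps onto $I$.

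If $p^n$ is a sum of prime divisors of $k$, Lemma~\ref{zeros} yields a vanishing element of $G$ in $N$. Its class size is a power of $p$. The elements of $P\setminus\zent P$ are vanishing too, by Theorem~\ref{inw} applied to $G/N$, and their class sizes are divisible by $k$. So $|\vcs G|>1$.
\end{proof}

\begin{corollary}\label{squarefree}
Let $s>1$ be square-free. Then $\vcs G=\{s\}$ if and only if either $G$ is as in Theorem~{\rm A(a)}, or $G/\zent G$ is a Frobenius group with kernel of order $s$.
\end{corollary}

\begin{proof}
In Theorem~A(c) we have $n\geq2$, so $s$ is not square-free there. It remains to show that Theorem~A(b) holds whenever $G/\zent G$ is a Frobenius group with kernel of order $s$. The kernel is $\fit G/\zent G$. It is nilpotent of square-free order, hence cyclic, so $\fit G$ is abelian. For every $r\in\pi(s)$, a complement acts faithfully on a group of order $r$, so it is cyclic of order less than $r$. Now Lemma~\ref{nozeros} applies to $K=\fit G$.
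\end{proof}

\section{Theorem C}

We may assume $Q\neq1$. Let $g_1,\dots,g_\ell$ generate $Q$, and choose $c\geq1$ such that the $(c+1)$-th power of the augmentation ideal of $\F_pQ$ is zero. Fix a prime $d>p^{c\ell}$. Note that $d>p$ and $d>c$. Put $q=p^d$, and consider the truncated skew polynomial ring
\[
\mathcal R=\F_q\oplus\F_q\tau\oplus\dots\oplus\F_q\tau^c,\qquad \tau b=b^p\tau\ \ (b\in\F_q),\qquad\tau^{c+1}=0 .
\]
Let $U_i=1+\mathcal R\tau^i$ for $i\geq 1$, and $U=U_1$. Let $H\leq\F_q^\times$ be the subgroup of order $(q-1)/(p-1)$, and let $G=UH\leq\mathcal R^\times$. This is the construction of \cite{Is89,Ri}; we prove the properties that we need.

We have $|H|\equiv d\pmod{p-1}$ and $|H|\equiv1\pmod d$. So $H\cap\F_p=1$, and $d$ does not divide $|G|$. For $1\leq i\leq c$, the equation $b^{p^i}=b$ in $\F_q$ forces $b\in\F_p$, because $d$ is a prime larger than $i$. Since $h^{-1}(b\tau^i)h=bh^{p^i-1}\tau^i$ for $h\in H$, it follows that $G$ is a Frobenius group with kernel $U$ and complement $H$.

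Raising all coefficients to the $p$-th power defines an automorphism $\sigma$ of $G$ of order $d$. Its group of fixed points is $T=1+\tau\F_p[\tau]$, which is abelian of order $p^c$. By coprime action, distinct elements of $T$ are not conjugate in $G$.

\begin{lemma}\label{classes}
Every element of $U$ is conjugate in $G$ to an element of $T$.
\end{lemma}

\begin{proof}
Let $t=1+a\tau^i+\cdots\in T$, with $a\in\F_p^\times$ and $1\leq i\leq c$. Suppose that $1+b\tau^j+\cdots\in U_j$ commutes with $t$, where $j\leq c-i$. Comparing the coefficients of $\tau^{i+j}$ in the two products of $t-1$ and $b\tau^j+\cdots$, we get $ab^{p^i}=ab$, so $b\in\F_p$. Hence $|\cent Ut|\leq p^{c-i}q^i$. As $\cent Gt\leq U$, we obtain $|t^G|\geq|H|(q/p)^{c-i}$.

There are $(p-1)p^{c-i}$ elements $t$ in $T\cap(U_i\setminus U_{i+1})$, and they lie in distinct classes of $G$. These classes are contained in $U_i\setminus U_{i+1}$, and together they have at least
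\[
(p-1)p^{c-i}\,|H|\,(q/p)^{c-i}=(q-1)q^{c-i}=|U_i\setminus U_{i+1}|
\]
elements. So they cover $U_i\setminus U_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By Lemma~\ref{classes}, $G$ has $p^c$ classes inside $U$. It has $|H|-1$ classes outside $U$. So exactly $p^c-1$ irreducible characters of $G$ do not have $U$ in their kernel, and the others are linear.

By the Glauberman correspondence \cite[Theorem~13.1]{IsCT}, $\sigma$ fixes exactly $|\irr T|=p^c$ irreducible characters of $G$. Among the characters of $G/U\cong H$ it fixes only the principal one, since $\cent H\sigma=1$. Therefore every nonlinear $\chi\in\irr G$ is $\sigma$-invariant.

We now use a known congruence argument (see \cite[Proposition~4.1]{Hou} and the references there). As $\sigma$ has prime order $d$, the same theorem of Glauberman gives $\chi_T=e\mu+d\Delta$, where $\mu\in\irr T$, the integer $e$ is not divisible by $d$, and $\Delta$ is a character or zero. If $\chi(t)=0$ for some $t\in T$, then $e/d=-\Delta(t)\mu(t)^{-1}$ is an algebraic integer, because $\mu$ is linear. This is false. By Lemma~\ref{classes}, $U$ has no vanishing elements of $G$, and Theorem~A(b) gives $\vcs G=\{|U|\}$.

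It remains to find $Q$. Choose $\alpha$ with $\F_q=\F_p(\alpha)$, and put $x_i=\alpha^{p^{c(i-1)}}\tau$ for $1\leq i\leq\ell$. For $j\leq c$ we have
\[
x_{i_1}x_{i_2}\cdots x_{i_j}=\alpha^{w}\tau^j,\qquad w=\sum_{t=1}^jp^{\,c(i_t-1)+t-1}.
\]
The exponents $c(i_t-1)+t-1$ are pairwise distinct modulo $c$ and smaller than $c\ell$. So $w<p^{c\ell}<d$, and the base $p$ expansion of $w$ determines $(i_1,\dots,i_j)$.

Since $1,\alpha,\dots,\alpha^{d-1}$ are linearly independent over $\F_p$, so are the words of length at most $c$ in the $x_i$. Longer words are zero. By the choice of $c$, the rule $x_i\mapsto g_i-1$ therefore extends to a homomorphism from the unital $\F_p$-algebra generated by the $x_i$ to $\F_pQ$. It maps the subgroup $\langle1+x_1,\dots,1+x_\ell\rangle$ of $U$ onto $Q$.
\end{proof}

\section{Examples and concluding remarks}

We first show that every central quotient allowed in Theorem~A(c) occurs.

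\begin{example}\label{exP}
Let $V=\F_p^n$ with $n\geq2$, and choose a bilinear map $f\colon V\times V\to\Lambda^2V$ with $f(u,v)-f(v,u)=u\wedge v$. The set $V\times\Lambda^2V$, with product
\[
(u,\xi)(v,\eta)=(u+v,\ \xi+\eta+f(u,v)),
\]
is a $p$-group $P$ in which two elements commute if and only if $u\wedge v=0$. So $P$ satisfies (i), and $P/\zent P\cong V$. The examples in \cite[Section~6]{BCLP} all have $n=2$.

Now let $p$ be odd, let $\Gamma$ be the free group on $a,b$, and put $y=[a,b]$. The derived subgroup of $\Gamma/\gamma_4(\Gamma)(\Gamma')^p$ is elementary abelian with basis $y,[y,a],[y,b]$, and $a^p,b^p$ are central in this quotient. Factoring out $\langle a^p,b^p\rangle$ gives a group $P$ of order $p^5$. Its subgroup $Z=\gamma_3(P)$ is central of order $p^2$, and $P/Z$ is extraspecial of exponent $p$.

No element outside $P'$ commutes with an element of $P'\setminus Z$, and $\cent Px\leq\langle x\rangle P'$ for $x\notin P'$. Hence $Z=\zent P$ and (i) holds. By Theorem~B, for every prime power $k\equiv1\pmod p$ with $k>1$ there is a group $G$ with $\vcs G=\{p^2k^{p^2}\}$ and $G/\fit G\cong P/Z$ nonabelian.
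\end{example}

The conditions on vanishing elements cannot be omitted from Theorem~A. In case (c), take $p=2$, $n=3$ and $k=15$. Since $8=3+5$, Theorem~B gives groups satisfying (i) and (ii) but not (iii), although $N$ is abelian. In case (b), the condition is not even determined by the isomorphism types of the kernel and the complement.

\begin{example}\label{exFrob}
Let $H=\F_8^\times$, of order $7$, and let $I_r$ be the augmentation ideal of $\F_rH$. Put $N_1=I_2\oplus I_3$ and $N_2=\F_8\oplus\F_8\oplus I_3$, with $H$ acting on $\F_8$ by multiplication. Both groups $G_i=N_i\rtimes H$ are Frobenius groups with kernel isomorphic to $C_2^6\times C_3^6$. Since $7=2+2+3$, Lemma~\ref{zeros} and Theorem~A show that $|\vcs{G_1}|>1$.

For $a\in N_2$ and $\theta\in\irr{N_2}$, there is $b\in\F_8$ such that each $\theta(a^h)$, for $h\in H$, is $(-1)^{{\rm Tr}(bh)}$ times a cube root of unity. Let $\omega$ be a primitive cube root of unity. Modulo $1-\omega$, the sum of these seven values is congruent to $7$ if $b=0$, and to $3-4=-1$ otherwise. It is therefore nonzero, and $\vcs{G_2}=\{6^6\}$.
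\end{example}

Theorem~A is thus an exact characterization, but, like Theorem~A of \cite{BCLP}, it retains a condition on zeros of characters, and we have not been able to remove it in general. When $\fit G$ is abelian, Lemma~\ref{clifford} reduces that condition to the nonvanishing of explicit sums of $|G:\fit G|$ roots of unity, and Section~4 decides it in many cases. For nonabelian Frobenius kernels we know no criterion that avoids characters. By Theorem~C, no such criterion can restrict the $p$-groups that occur as sections of the kernel.

\end{document}
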